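\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact onset of dissipation in a long ballistic wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of phonon emission in a long single-mode ballistic wire
with weakly damped vibrations is calculated to all orders in the
resonant electron-phonon coupling. Away from half filling the bias
acts as a chemical potential for the $2k_F$ phonons, and the
resulting many-body problem is solved by Bethe ansatz. Even at zero
temperature the conductance has no step. It falls along a universal
analytic curve, determined by one linear integral equation. The
width of the onset is set by the inelastic mean free path, and its
position, which lies below the phonon energy, is found in closed
form.
\end{abstract}

\maketitle

A defect-free wire with one conducting mode is the simplest system
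in which to ask how a current starts to produce heat. Such wires
exist as chains of metal atoms \cite{chains} and in semiconductor
heterostructures \cite{picciotto}. At small bias an ideal wire has
conductance $G_0=2e^2/h$, and all the heat is released in the
electrodes. Agra\"{\i}t {\em et al.} \cite{agrait} found that the
differential conductance $G$ of gold chains drops at a well-defined
voltage, and explained this by momentum conservation. To reverse its
motion an electron must emit a phonon of wavenumber $2k_F$ and
frequency $\Omega$, which requires $V>V_{\text{ph}}=\hbar\Omega/e$.
The relative drop is $L/\ell$, where $L$ is the length of the wire
and $\ell$ the inelastic mean free path. They expected it to become
a sharp step in an infinite wire.

For short chains the signal is well described by lowest-order and
self-consistent Born calculations \cite{frederiksen,loe}, and there
is a similar perturbative theory for semiconductor wires
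\cite{gurevich}. The expansion can be singular at the threshold
\cite{egger}. Solutions by bosonization are available for a single
localized vibration \cite{dora}. Long wires are harder, because the
current amplifies travelling vibrations \cite{dundas} and the same
vibrations suffer a Kohn anomaly \cite{marazzi}. They have been
studied with classical ions, in mean-field theory \cite{ajisaka} and
in simulations \cite{cunningham}. The simulations show a critical
bias of order $V_{\text{ph}}$, but leave out spontaneous emission
and do not resolve the critical region. To our knowledge there is no
nonperturbative quantum theory of the onset in an extended wire.

In this letter we give such a theory for a long wire with long-lived
phonons. This is the case in which a sharp step would be expected,
and it is also the case in which perturbation theory fails. We
obtain the whole line shape and its position. The method builds on
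the integrability of quantum three-wave interactions, due to Wadati
and Ohkuma and to Kulish \cite{threewave}. We construct the
eigenstates directly for electrons with spin, fill the Fermi seas,
and calculate the conductance from them.

The model is as follows. Right- and left-moving electrons
$\psi_{\alpha\sigma}$, $\alpha=\pm$, have velocity $v$ and are
injected at zero temperature with chemical potentials $\pm eV/2$.
The field $b(x)$ annihilates phonons with wavenumber near $2k_F$. In
units $\hbar=e=v=1$,
\begin{align}
H={}&\sum_{\alpha\sigma}\int dx\,
\psi^\dagger_{\alpha\sigma}(-i\alpha\partial_x)\psi_{\alpha\sigma}
\nonumber\\
&+\int_0^L dx\left[\Omega_0 b^\dagger b
+g\,(b\,\Phi^\dagger+b^\dagger\Phi)\right],
\label{H}
\end{align}
where $\Phi^\dagger=\sum_\sigma\psi^\dagger_{+\sigma}\psi_{-\sigma}$.
Here $\Omega_0$ is the bare frequency, while $\Omega$ denotes the
frequency observed at zero bias. The golden-rule emission rate is
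$g^2=1/\ell$, which defines an energy $\gamma=g^2/2$, or
$\gamma=\hbar v/2\ell$ in ordinary units. We take $\gamma\ll\Omega$.

The filling is incommensurate, so the phonons near $-2k_F$ are
different modes. They are off resonance by $\Omega+V$ and induce an
interaction of order $\gamma/\Omega$, which we omit. We also omit
forward scattering, the Coulomb interaction and the small phonon
velocity. Phonons are lost uniformly to a cold environment at a rate
$\kappa$, which may vary with frequency on the scale $\Omega$.

Our result holds to first order in $\kappa$, with $L/\ell\to\infty$
taken afterwards, and for $\gamma/\hbar\Omega\to0$ at any fixed
distance from the onset in units of $\gamma$. In ordinary units it
reads
\begin{equation}
1-\frac{G}{G_0}=\frac{\kappa L}{2v}\,F,\qquad F=4Z(B)^4-1 .
\label{main}
\end{equation}
The function $Z(B)=\xi(B)$ is defined by
\begin{equation}
\xi(\lambda)=1+\frac{1}{\pi}\int_{-B}^{B}
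\frac{\gamma\,\xi(\mu)\,d\mu}{(\lambda-\mu)^2+\gamma^2},
\label{love}
\end{equation}
where $B$ is any real number and the integral is oriented, so that
it changes sign for $B<0$. The voltage is
\begin{align}
e(V-V_*)&=\int_0^B\frac{dB'}{Z(B')^2},
\label{VB}\\
eV_*&=\hbar\Omega-\frac{2\gamma}{\pi}
\left(1+\ln\frac{\hbar\Omega}{2\gamma}\right).
\label{Vstar}
\end{align}
Thus $F$ depends only on $y=e(V-V_*)/\gamma$. It is positive,
strictly increasing and analytic on the whole real line, with
\begin{equation}
\begin{aligned}
F&\simeq 2/(\pi|y|), && y\to-\infty,\\
F&=3+\frac{32}{\pi}\,y+\frac{224}{\pi^2}\,y^2+\dots, && |y|\ll1,\\
\ln F&\simeq\pi y, && y\to+\infty .
\end{aligned}
\label{limits}
\end{equation}
Perturbation theory in $g$ reaches only the region $y\ll-1$. At
$V_*$ the relative drop is $3\kappa L/2v$, whatever the value of $g$.

The derivation starts by reducing transport to a ground-state
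problem. Let $N_\pm$ and $N_b$ count electrons and phonons. For any
$L$, the Hamiltonian conserves $N_++N_b$ and $N_--N_b$, and
therefore also $Q=(N_+-N_-)/2+N_b$. For $g=0$ and $V<\Omega_0$, the
biased wire without phonons is the ground state of $H'=H-VQ$.
Observables that commute with $Q$ evolve in the same way under $H$
and $H'$. Switching on $g$ is then an equilibrium problem for $H'$,
and we make the usual assumption that the leads absorb the
transient. The steady state at $\kappa=0$ is the ground state of
$H'$. Evaluated in the leads, its current is exactly $G_0V$. This
use of a conserved charge follows Ref.~\onlinecite{alekseev}; for
ideal transport in Peierls systems see Refs.~\onlinecite{frohlich}
and \onlinecite{oxman}. The substitution
$\psi_{\alpha\sigma}\to e^{iVx/2}\psi_{\alpha\sigma}$ turns $H'$
into Eq.~(\ref{H}) with $\Omega_0$ replaced by
$\delta=\Omega_0-V$.

The loss of a phonon lowers $N_++N_b$ by one and raises $N_--N_b$ by
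one. In a steady state it therefore accounts for one backscattered
electron. If it leaves behind an excitation of $H'$ with energy $E$,
the environment receives $V-E$. To first order in $\kappa$ and all
orders in $g$,
\begin{align}
I&=G_0V-\int_0^V dE\,\kappa(V-E)\,S(E),
\label{I}\\
S(E)&=\int_0^L\!dx\int\frac{dt}{2\pi}\,e^{iEt}
\langle b^\dagger(x,t)\,b(x,0)\rangle_{H'} .
\nonumber
\end{align}
The total weight of $S$ is $\langle N_b\rangle\simeq n_bL$, where
$n_b$ is the bulk phonon density.

The only coupling, $\gamma$, is an energy, so perturbation theory
applies for $E\gg\gamma$. There $S\simeq\gamma L/\pi^2E$ and
$\partial_VS=O(\gamma L/E^2)$. When Eq.~(\ref{I}) is differentiated,
the upper limit and the frequency dependence of $\kappa$ thus
contribute only $O(\kappa L\gamma/\Omega)$, up to logarithms. What
remains is
\begin{equation}
G=G_0-\kappa L\,\frac{dn_b}{dV},\qquad G_0=\frac1\pi .
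\label{Gn}
\end{equation}
Replacing $\kappa(\omega)$ by $\omega\kappa(\omega)$ shows that the
power $W$ given to the environment obeys $dW/dV=V_*(G_0-G)$. Heating
and resistance have the same line shape.

To find $n_b$ we diagonalize $H'$ on a ring. We treat left-moving
holes as particles, writing $c_{+\sigma}=\psi_{+\sigma}$,
$c^\dagger_{-\downarrow}=\psi_{-\uparrow}$ and
$c^\dagger_{-\uparrow}=-\psi_{-\downarrow}$. The kinetic energy
keeps its form, and
$\Phi^\dagger=\epsilon_{\sigma\sigma'}c^\dagger_{+\sigma}c^\dagger_{-\sigma'}$
with $\epsilon$ antisymmetric and $\epsilon_{\uparrow\downarrow}=1$.
States are built on the vector annihilated by $c$ and $b$. Wave
functions jump where a $+$ and a $-$ particle meet. There we take
the mean of the two limits, as results from smearing the vertex.

Take labels $j=1,\dots,n$ with directions $\alpha_j$, rapidities
$\lambda_j$ and momenta $k_j=\lambda_j+\alpha_j\delta/2$. To each
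ordering of the labels assign a tensor $A$ with one spin index per
position, such that
\begin{align}
A(\dots ji\dots)&=Y(\lambda_i-\lambda_j)\,A(\dots ij\dots),
\nonumber\\
Y(\lambda)&=-\frac{\lambda P+\eta}{\lambda+\eta},\qquad \eta=i\gamma .
\label{Y}
\end{align}
Here $P$ exchanges the two adjacent spin indices. These relations
are consistent because $Y$ is Yang's solution of the Yang-Baxter
equation \cite{yang}.

Now mark any set of disjoint adjacent pairs $ij$ with $\alpha_i=+$
and $\alpha_j=-$. Replace each unmarked label and each marked pair,
respectively, by
\begin{equation}
e^{ik_jx}c^\dagger_{\alpha_j\sigma}(x),\qquad
\frac{g\,\epsilon_{\sigma\sigma'}\,e^{i(k_i+k_j)x}}
{\lambda_i-\lambda_j+\eta}\,b^\dagger(x).
\label{state}
\end{equation}
Contract the spin indices with $A$, integrate over increasing
coordinates, and sum over all orderings and markings. We claim that
the result is an eigenstate with energy $\sum_j\alpha_jk_j$. The
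Schr\"odinger equation has a regular part, and contact terms where
two neighbours meet. We check these in turn.

Let $C$ denote contraction of two adjacent indices with $\epsilon$,
so that $CP=-C$. A marked pair with $\lambda=\lambda_i-\lambda_j$
has amplitude $\phi=gCA/(\lambda+\eta)$. The phonon energy $\delta$
is lower than $k_i-k_j$ by $\lambda$, which leaves a term
$-\lambda\phi$. The operator $gb^\dagger\Phi$, acting on the two
unmarked orderings of the pair, gives
$\frac12gC(1+Y)A=\lambda\phi$. The regular part is therefore
satisfied term by term.

Where a $+$ particle crosses a $-$ particle, the wave function jumps
by $-PYA-A=-(\eta/g)\phi\,\epsilon$. The kinetic energy multiplies
the jump by $-2i$ and gives a contact term $-g\phi\,\epsilon$,
because $2\gamma=g^2$. This cancels the term produced by
$gb\Phi^\dagger$. Two phonons, or two fermions with the same
direction, have equal velocities and produce no contact term.

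It remains to show that the wave function is continuous where a
fermion crosses a phonon. Let labels 1 and 2 have direction $+$ and
label 3 direction $-$. Put $u=\lambda_1-\lambda_3$,
$w=\lambda_2-\lambda_3$, $A=A(123)$ and $A'=A(213)$. With subscripts
denoting positions, the discontinuity is proportional to
\begin{equation*}
J=\frac{C_{23}A-C_{12}A(231)}{w+\eta}
+\frac{C_{23}A'-C_{12}A(132)}{u+\eta}.
\end{equation*}
For spin $\frac12$ one has
$C_{12}P_{23}=C_{23}P_{12}=C_{12}+C_{23}$, as maps onto the
remaining spin. Using $A(132)=Y_{23}(w)A$ and $A(231)=Y_{23}(u)A'$,
\begin{align*}
(u+\eta)(w+\eta)J={}&(u+w+\eta)\,C_{23}(A+A')\\
&+C_{12}\left[(w+\eta)A+(u+\eta)A'\right].
\end{align*}
With $d=u-w$, the relation $A'=Y_{12}(d)A$ gives
\begin{equation*}
C_{23}(A+A')=-\frac{d\,C_{12}A}{d+\eta},\quad
C_{12}A'=\frac{d-\eta}{d+\eta}\,C_{12}A .
\end{equation*}
Hence $J$ is proportional to
\begin{equation*}
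-d(u+w+\eta)+(w+\eta)(d+\eta)+(u+\eta)(d-\eta)=0 .
\end{equation*}
The case of a $-$ particle follows by reversing the order of the
positions and the signs of all $\alpha_j$ and $\lambda_j$, which
preserves Eq.~(\ref{Y}). This proves the claim.

Carrying a phonon around the ring amounts to carrying its two labels
in succession, so periodicity need only be imposed on the component
without phonons. That is Yang's eigenvalue problem, whose solution
for $M$ down spins is \cite{yang}
\begin{align}
e^{i(\lambda_j+\alpha_j\delta/2)L}&=\prod_{a=1}^M
\frac{\lambda_j-\nu_a+\eta/2}{\lambda_j-\nu_a-\eta/2},
\label{BA}\\
\prod_{j=1}^n\frac{\nu_a-\lambda_j+\eta/2}{\nu_a-\lambda_j-\eta/2}
&=\prod_{a'\ne a}\frac{\nu_a-\nu_{a'}+\eta}{\nu_a-\nu_{a'}-\eta}.
\nonumber
\end{align}
These are the equations of the repulsive Fermi gas with opposite
twists for the two directions. The energy of a particle, however, is
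$h_\alpha(\lambda)=\alpha\lambda+\delta/2$.

We fill the Fermi seas down to a cutoff $\Lambda$, as is standard
for linear dispersion \cite{andrei}. The occupation
$\vartheta_+(\lambda)$ equals one on $(-\Lambda,B)$ and
$\vartheta_-(\lambda)$ equals one on $(-B,\Lambda)$. The two seas
are separated for $B<0$ and overlap for $B>0$. As in the repulsive
gas, we take the ground state to be the singlet with real $\nu_a$
and no holes among them. We do not prove completeness of the Bethe
states, but we check below that this state is stable against the
elementary excitations.

Let $a_m(\lambda)$ be the Lorentzian with Fourier transform
$e^{-m\gamma|\omega|/2}$. For $L\to\infty$ the logarithms of
Eqs.~(\ref{BA}) give, for the densities of the two kinds of roots,
\begin{equation*}
\rho=\frac1{2\pi}+a_1*\rho_s,\qquad
\rho_s+a_2*\rho_s=a_1*\sum_\alpha\vartheta_\alpha\rho .
\end{equation*}
Eliminating $\rho_s$ produces the kernel $R=a_1*s$, where
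$s(\lambda)=1/[2\gamma\cosh(\pi\lambda/\gamma)]$. It is positive,
its integral is $\frac12$, and its Fourier transform is
$1/(1+e^{\gamma|\omega|})$. For any $f_\alpha(\lambda)$ we define,
in the usual way \cite{korepin}, a dressed function and a symmetric
form,
\begin{equation}
\tilde f_\alpha=f_\alpha+R*\sum_\beta\vartheta_\beta\tilde f_\beta,
\quad
(f,p)=\sum_\alpha\int\vartheta_\alpha f_\alpha\tilde p_\alpha .
\label{dress}
\end{equation}
The seas overlap at most on a finite interval, so the integral
operator is a contraction on bounded functions, uniformly in
$\Lambda$. Since $(f,p)$ is a matrix element of
$\vartheta(1-R\vartheta)^{-1}$, a small change of the occupations
gives
\begin{equation}
d(f,p)=\sum_\alpha\int\tilde f_\alpha\tilde p_\alpha\,
d\vartheta_\alpha\,d\lambda .
\label{var}
\end{equation}

We write $\tilde1$, $\tilde\alpha$ and $\varepsilon$ for the
dressings of $f_\alpha=1$, $f_\alpha=\alpha$ and $h_\alpha$. Then
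$2\pi\rho=\tilde1$ and the energy density is $(h,1)/2\pi$. By
Eq.~(\ref{var}) it is stationary when
$\varepsilon_+(B)=\varepsilon_-(-B)=0$.

The phonon number is the derivative of the energy with respect to
$\delta$ at fixed Bethe quantum numbers. Differentiating the
logarithms of Eqs.~(\ref{BA}) gives the same linear system as for
the densities, with source $-\alpha/2$ in place of 1. Thus
$2\pi\rho\,\partial\lambda/\partial\delta=-\tilde\alpha/2$. Summing
$\alpha\,\partial\lambda/\partial\delta+\frac12$ over the particles,
\begin{equation}
n_b=\frac{(1,1)-(\alpha,\alpha)}{4\pi},\quad
\frac{dn_b}{dB}=\frac{\tilde1(B)^2-\tilde\alpha_+(B)^2}{2\pi}.
\label{nb}
\end{equation}
The second form uses Eq.~(\ref{var}) and reflection symmetry, and
has a limit as $\Lambda\to\infty$.

In that limit $\sum_\alpha\vartheta_\alpha$ equals
$1+\operatorname{sgn}B$ for $|\lambda|<|B|$ and 1 elsewhere. Since
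$(1-R)^{-1}=1+a_2$ for convolutions, Eq.~(\ref{dress}) for
$\tilde1=2\xi$ becomes Eq.~(\ref{love}). Hence $\tilde1(B)=2Z$. For
$B>0$ this is the equation of Lieb and Liniger \cite{lieb}, and for
$B<0$ it is Gaudin's equation for attractive fermions \cite{gaudin}.
The two were joined in models of the BCS-BEC crossover \cite{fuchs},
which describe a boson-fermion gas with parabolic dispersion in the
limit of a broad resonance \cite{recati}. Here they follow from one
Hamiltonian without such a limit.

To obtain $\tilde\alpha_+(B)$, let $T(\lambda,\mu)>0$ be the
dressing of $R(\lambda-\mu)$. If $f_\alpha$ does not depend on
$\lambda$, differentiation of Eq.~(\ref{dress}) and integration by
parts give
\begin{align*}
\partial_B\tilde f_+(\lambda)&=T(\lambda,-B)\tilde f_-(-B)
+T(\lambda,B)\tilde f_+(B),\\
\partial_\lambda\tilde f_+(\lambda)&=T(\lambda,-B)\tilde f_-(-B)
-T(\lambda,B)\tilde f_+(B).
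\end{align*}
By reflection, $\tilde f_-(-B)$ equals $\tilde f_+(B)$ for $f=1$ and
$-\tilde f_+(B)$ for $f=\alpha$. Adding the two lines at
$\lambda=B$,
\begin{equation}
\frac{d\ln Z}{dB}=-\frac{d\ln\tilde\alpha_+(B)}{dB}=2T(B,-B).
\label{flow}
\end{equation}
The product $Z\tilde\alpha_+(B)$ is therefore constant. At $B=0$ we
have $Z=1$, and $\tilde\alpha_+(0)=1$ because $\tilde\alpha_+-1$ is
odd. It follows that $\tilde\alpha_+(B)=1/Z$ for all $B$.

The relation between $B$ and $V$ comes from $\varepsilon_+(B)=0$.
Since $\varepsilon$ vanishes at the Fermi points,
$\partial_B\varepsilon=0$ and
$\partial_\lambda\varepsilon=\tilde\alpha$. The boundary terms at
$\pm\Lambda$ are $O(\gamma/\Lambda)$, because $\varepsilon$ grows
linearly and the kernels decay as $\lambda^{-2}$. Also
$\partial_\delta\varepsilon=\xi$. Hence $dB/Z+Z\,d\delta=0$, which
is Eq.~(\ref{VB}), with $V_*$ the voltage at which the two seas
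touch. Combining it with Eq.~(\ref{nb}),
\begin{equation}
\frac{dn_b}{dV}=\frac{4Z^4-1}{2\pi}.
\end{equation}
Together with Eq.~(\ref{Gn}), this establishes Eq.~(\ref{main}).

For stability, write $\tilde\alpha_\pm=\pm1+r$. If $|r|\le1$ then
$|\sum_\beta\vartheta_\beta\tilde\alpha_\beta|\le2$, so iteration of
Eq.~(\ref{dress}) preserves $|r|\le1$. The inequality is strict
because that sum is odd and $R>0$. Thus $\varepsilon_+$ increases
and $\varepsilon_-$ decreases, and each is negative precisely on its
own sea. Particles and holes cost positive energy. A hole at $\nu$
among the spin roots, or spinon, adds a source $-s(\lambda-\nu)/L$
to the equation for $\rho$. Its energy is also positive:
\begin{equation}
\varepsilon_s(\nu)=-\sum_\alpha\int d\lambda\,
s(\lambda-\nu)\,\vartheta_\alpha\varepsilon_\alpha>0 .
\label{spinon}
\end{equation}

We locate $V_*$ by comparing two expressions for the phonon
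dispersion, which removes all reference to the cutoff. At $B=0$,
$\tilde1=2$ and
$r=-a_2*\operatorname{sgn}=-(2/\pi)\arctan(\lambda/\gamma)$. Add a
$+$ particle at $\lambda>0$ and a $-$ particle at its Fermi point,
keeping the state a singlet. This excitation has the quantum numbers
of one phonon, and momentum $q=\int_0^\lambda\tilde1=2\lambda$
relative to $2k_F$. Its energy under $H$ is
$V_*+\int_0^\lambda(1+r)$, that is,
\begin{equation}
\omega(q)=V_*+\frac q\pi\arctan\frac{2\gamma}{q}
+\frac\gamma\pi\ln\left(1+\frac{q^2}{4\gamma^2}\right).
\label{kohn}
\end{equation}
For $q\gg\gamma$ this tends to
$V_*+(2\gamma/\pi)[1+\ln(q/2\gamma)]$.

Far from the resonance the one-loop phonon self-energy suffices.
With a band cutoff $D$ it gives
\begin{equation}
\omega=\Omega_0-\frac\gamma\pi\ln\frac{D^2}{|q^2-(\omega-V)^2|}.
\label{loop}
\end{equation}
At large $q$ the coefficient of $\ln q$ agrees with
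Eq.~(\ref{kohn}), and the constant terms require
$V_*=\Omega_0-(2\gamma/\pi)[1+\ln(D/2\gamma)]$. At $V=q=0$,
Eq.~(\ref{loop}) gives
$\Omega=\Omega_0-(2\gamma/\pi)\ln(D/\Omega)$. Subtraction yields
Eq.~(\ref{Vstar}), with an error of order $\gamma^2/\Omega$ up to
logarithms.

The properties of the line shape now follow. After the rescaling
$\lambda=Bx$, the operator in Eq.~(\ref{love}) is analytic in $B$
near the real axis, where its norm is
$(2/\pi)\arctan(|B|/\gamma)<1$. So $Z$ is analytic for all real $B$,
including $B=0$, and Eq.~(\ref{flow}) shows that it increases
strictly. Since $dV/dB>0$, the same is true of $F$ as a function of
$V$. With $t=2B/\pi\gamma$, iteration gives $Z=1+t+t^2+O(t^3)$ and
$2y/\pi=t-t^2+O(t^3)$. This is the middle line of
Eq.~(\ref{limits}).

For $B\to-\infty$ the seas decouple, so
$\tilde\alpha_+(B)-\tilde1(B)\to0$ and $Z^2\to\frac12$. To first
order in their coupling, $T(B,-B)\simeq R(2B)\,\tilde1(B)^2$. With
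$R(\lambda)\simeq\gamma/4\pi\lambda^2$ this is $\gamma/8\pi B^2$.
Equations (\ref{flow}) and (\ref{VB}) then give
$F\simeq\gamma/\pi|B|$ and $V_*-V\simeq2|B|$, which is the first
line of Eq.~(\ref{limits}). For $B\to+\infty$ we use the weakly
interacting limit of the Lieb-Liniger equation,
$Z^2\simeq\pi B/2\gamma$ \cite{lieb,korepin}. Then
$dV/d\ln B\to2\gamma/\pi$ and $F\simeq(\pi B/\gamma)^2$, which gives
the last line.

Both limits can be checked without the Bethe ansatz. The golden rule
for a phonon of width $\kappa$ gives a relative drop
$(L/\ell)\{\frac12+\frac1\pi\arctan[2(V-\Omega)/\kappa]\}$. Its tail
is $\kappa L\gamma/\pi(\Omega-V)$, in agreement with
Eq.~(\ref{limits}), coefficient included. Well above the onset,
Eq.~(\ref{nb}) gives $n_b\simeq B^2/g^2$, so $B$ is the Peierls gap
parameter of a classical lattice wave. The mean-field gap equation
\cite{frohlich}, $\Omega_0-V=(2\gamma/\pi)\ln(D/B)$, has the slope
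just found. The exact solution thus joins the perturbative and
classical descriptions.

The solution also identifies the state of the wire. Phonons
accumulate as the bias rises, and bind the electrons into a
fluctuating charge-density wave that moves with the current. Its
gapless mode has velocity
$v_c=v\,\tilde\alpha_+(B)/\tilde1(B)=v/2Z^2$. Hence
$F=(v/v_c)^2-1$, and the conductance drop measures the enhancement
of the Fr\"ohlich mass \cite{frohlich}. By Eq.~(\ref{spinon}) the
spin excitations are gapped. At $V_*$, the function
$-\sum_\alpha\vartheta_\alpha\varepsilon_\alpha$ vanishes at the
origin and its second derivative has Fourier transform
$2(1+e^{-\gamma|\omega|})$. Then $\varepsilon_s''=2a_1>0$, and the
smallest spinon energy is
\begin{equation}
\varepsilon_s(0)=\int_0^\infty\frac{d\omega}{\pi}\,
\frac{(1-e^{-\gamma\omega/2})^2}{\omega^2}=\frac{\gamma\ln2}{\pi}.
\end{equation}

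The scales involved are not small. The estimate
$\ell\approx2000$~\AA\ of Ref.~\onlinecite{agrait}, with
$v=1.4\times10^6$~m/s, corresponds to $\gamma\approx2.3$~meV. For
$\hbar\Omega=15$~meV the onset then lies about 3~mV below
$V_{\text{ph}}$. These numbers only indicate the size of the effect.
The measured gold chains have $L\ll\ell$ and a half-filled band, for
which the phonons at $\pm2k_F$ coincide and $Q$ is not conserved.
Our result does not describe their spectra. It applies to long wires
away from half filling, at $k_BT\ll\gamma$, with weak Coulomb
interaction. It also requires a small total drop, and a loss rate
below the rate at which excitations escape to the leads, so that in
particular $\kappa L/v\ll1$.

In summary, we have calculated the onset of dissipation in a long
ballistic wire with weakly damped phonons, to all orders in the
resonant coupling. Making the wire longer and the phonons
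longer-lived does not produce a sharp threshold. The conductance
drop passes analytically from an algebraic tail to exponential
growth, over a voltage range of order $\hbar v/e\ell$ centred below
$V_{\text{ph}}$. Its shape is universal, and its position and width
are fixed by the phonon frequency and by $\hbar v/\ell$.

\begin{thebibliography}{99}

\bibitem{chains} H. Ohnishi, Y. Kondo, and K. Takayanagi, Nature
{\bf 395}, 780 (1998); A. I. Yanson {\em et al.}, Nature {\bf 395},
783 (1998).

\bibitem{picciotto} R. de Picciotto {\em et al.}, Nature {\bf 411},
51 (2001).

\bibitem{agrait} N. Agra\"{\i}t, C. Untiedt, G. Rubio-Bollinger, and
S. Vieira, Phys. Rev. Lett. {\bf 88}, 216803 (2002);
cond-mat/0110601.

\bibitem{frederiksen} T. Frederiksen, M. Brandbyge, N. Lorente, and
A.-P. Jauho, Phys. Rev. Lett. {\bf 93}, 256601 (2004).

\bibitem{loe} M. Paulsson, T. Frederiksen, and M. Brandbyge, Phys.
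Rev. B {\bf 72}, 201101(R) (2005); J. K. Viljas {\em et al.}, Phys.
Rev. B {\bf 72}, 245415 (2005); L. de la Vega {\em et al.}, Phys.
Rev. B {\bf 73}, 075428 (2006).

\bibitem{gurevich} V. L. Gurevich, V. B. Pevzner, and K. Hess, Phys.
Rev. B {\bf 51}, 5219 (1995).

\bibitem{egger} R. Egger and A. O. Gogolin, Phys. Rev. B {\bf 77},
113405 (2008); O. Entin-Wohlman, Y. Imry, and A. Aharony, Phys. Rev.
B {\bf 80}, 035417 (2009).

\bibitem{dora} B. D\'ora and A. Halbritter, Phys. Rev. B {\bf 80},
155402 (2009); Y. Vinkler, A. Schiller, and N. Andrei, Phys. Rev. B
{\bf 85}, 035411 (2012).

\bibitem{dundas} D. Dundas, E. J. McEniry, and T. N. Todorov, Nature
Nanotech. {\bf 4}, 99 (2009); J.-T. L\"u, M. Brandbyge, and P.
Hedeg{\aa}rd, Nano Lett. {\bf 10}, 1657 (2010).

\bibitem{marazzi} E. Marazzi, S. Ponc\'e, J.-C. Charlier, and G.-M.
Rignanese, arXiv:2506.18704.

\bibitem{ajisaka} S. Ajisaka, H. Nishimura, S. Tasaki, and I.
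Terasaki, arXiv:0901.1917.

\bibitem{cunningham} B. Cunningham, T. N. Todorov, and D. Dundas,
Phys. Rev. B {\bf 90}, 115430 (2014); arXiv:1409.5289.

\bibitem{threewave} M. Wadati and K. Ohkuma, J. Phys. Soc. Jpn.
{\bf 53}, 1229 (1984); K. Ohkuma and M. Wadati, J. Phys. Soc. Jpn.
{\bf 53}, 2899 (1984); P. P. Kulish, Physica D {\bf 18}, 360 (1986).

\bibitem{alekseev} A. Yu. Alekseev, V. V. Cheianov, and J.
Fr\"ohlich, Phys. Rev. B {\bf 54}, R17320 (1996); see also S.
Hershfield, Phys. Rev. Lett. {\bf 70}, 2134 (1993).

\bibitem{frohlich} H. Fr\"ohlich, Proc. R. Soc. London A {\bf 223},
296 (1954); P. A. Lee, T. M. Rice, and P. W. Anderson, Solid State
Commun. {\bf 14}, 703 (1974).

\bibitem{oxman} L. E. Oxman, E. R. Mucciolo, and I. V. Krive,
cond-mat/9905259.

\bibitem{yang} C. N. Yang, Phys. Rev. Lett. {\bf 19}, 1312 (1967).

\bibitem{andrei} H. Bergknoff and H. B. Thacker, Phys. Rev. Lett.
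{\bf 42}, 135 (1979); N. Andrei and J. H. Lowenstein, Phys. Rev.
Lett. {\bf 43}, 1698 (1979). For a Bethe-ansatz treatment of the
Peierls transition with an instantaneous interaction, see V. Melin,
Y. Sekiguchi, P. Wiegmann, and K. Zarembo, arXiv:2404.07307.

\bibitem{korepin} V. E. Korepin, N. M. Bogoliubov, and A. G.
Izergin, {\em Quantum Inverse Scattering Method and Correlation
Functions} (Cambridge University Press, Cambridge, 1993).

\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605
(1963); E. H. Lieb, Phys. Rev. {\bf 130}, 1616 (1963). For a Bose
gas of density $n$ and coupling $c=\gamma$, one has $Z^2=2\pi n/v_s$.
At weak coupling both the sound velocity $v_s$ and $B$ are
asymptotic to $2\sqrt{cn}$.

\bibitem{gaudin} M. Gaudin, Phys. Lett. A {\bf 24}, 55 (1967).

\bibitem{fuchs} J. N. Fuchs, A. Recati, and W. Zwerger, Phys. Rev.
Lett. {\bf 93}, 090408 (2004); I. V. Tokatly, Phys. Rev. Lett.
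{\bf 93}, 090405 (2004).

\bibitem{recati} A. Recati, J. N. Fuchs, and W. Zwerger,
cond-mat/0410183.

\end{thebibliography}

\end{document}
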